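\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=magenta,linkcolor=black]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{conji}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cO}{\mathscr O}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\cI}{\mathscr I}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\FF}{\mathbf F}
\newcommand{\GG}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\isom}{\simeq}
\newcommand{\ra}{\longrightarrow}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Alb}{Alb}
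\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

\title{Global Frobenius liftability via torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achinger, Witaszek, and Zdanowicz proved that a homogeneous projective variety whose Frobenius lifts modulo $p^2$ is a product of projective spaces and an ordinary abelian variety. We give a short proof which uses neither rational curves nor the classification of homogeneous spaces: the isomorphism is written down directly from the Weyl translates of the Schubert divisors. We also simplify the proofs of the other two principal results of their paper, namely the logarithmic Mehta--Srinivas theorem and the reduction of the Occhetta--Wi\'sniewski conjecture to positive characteristic.
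\end{abstract}

\maketitle

\section{Introduction}

\subsection{Liftings of Frobenius}

A smooth variety over an algebraically closed field $k$ of characteristic $p>0$ is called \emph{$F$-liftable} if it lifts to $W_2(k)$ together with its Frobenius morphism. Toric varieties and ordinary abelian varieties have this property. Achinger, Witaszek, and Zdanowicz expect all projective examples to be built out of these two.

\begin{conji}[{\cite[Conjecture~1]{AWZ}}]\label{conj:awz}
Every smooth projective $F$-liftable variety over $k$ has a finite \'etale Galois cover whose Albanese morphism is a toric fibration.
\end{conji}

Their first theorem establishes the conjecture for homogeneous spaces, and our main goal is to give a direct proof of it.

\begin{thmi}[{\cite[Theorem~1]{AWZ}, see Theorem~\ref{thm:homog}}]\label{thmi:homog}
Let $X$ be a smooth projective $F$-liftable variety over $k$ on which $\Aut(X)$ acts transitively. Then $X\isom A\times\PP^{n_1}\times\dots\times\PP^{n_r}$, where $A$ is an ordinary abelian variety.
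\end{thmi}

For flag varieties with a $p$-adic lifting of Frobenius, this goes back to Paranjape and Srinivas \cite{PS}. The question modulo $p^2$ was raised in \cite{BTLM}, where many cases were settled using the failure of Bott vanishing. The proof in \cite{AWZ} treats Picard rank one by means of families of minimal rational curves and Mori's characterization of $\PP^n$. To pass to higher rank, it uses Demazure's computation of $\Aut(G/P)$, an inspection of Dynkin diagrams, a separate argument for the incidence variety, and a theorem of Lauritzen and Mehta on non-reduced stabilizers. Kanemitsu and Watanabe \cite{KW} later extended the result to varieties with nef tangent bundle, again by way of Mori theory.

We need none of these ingredients. The only facts about $G/P$ that we use are the basic properties of the big cell, and all types, ranks, and stabilizers are handled at once.

\subsection{Related results}

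Two further results of \cite{AWZ} also become simpler when approached through torus actions. The first generalizes a theorem of Mehta and Srinivas \cite{MS} to normal crossing (nc) pairs.

\begin{thmi}[{\cite[Theorem~5]{AWZ}, see Section~\ref{s:pairs}}]\label{thmi:pairs}
For a projective nc pair $(X,D)$ over $k$, the following are equivalent:
\begin{enumerate}[(i)]
\item the pair $(X,D)$ is $F$-liftable and $K_X+D$ is numerically trivial;
\item $X$ is $F$-split and some finite \'etale cover of $X$ trivializes $\Omega^1_X(\log D)$;
\item for some finite \'etale cover $f\colon Y\to X$, the abelian variety $\Alb Y$ is ordinary and $Y\to\Alb Y$ is a toric fibration with toric boundary $f^{-1}(D)$.
\end{enumerate}
\end{thmi}

The original proof relies on Winkelmann's theorem, on fundamental groups of varieties with a polarized endomorphism, on specialization and rigidity of toric pairs, and on logarithmic versions of a series of lemmas from \cite{MS}. We use none of these. From \cite{MS} we take only the existence of the canonical lifting, and we reprove the case $D=0$, using Yau's theorem as Mehta and Srinivas do. The extension of Theorem~\ref{thmi:pairs} to numerically flat bundles by Ejiri and Yoshikawa \cite{EY} takes the theorem itself as an input.

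The second result relates Conjecture~\ref{conj:awz} to a conjecture of Occhetta and Wi\'sniewski \cite{OW}.

\begin{thmi}[{\cite[Theorem~3]{AWZ}, see Section~\ref{s:images}}]\label{thmi:images}
Assume Conjecture~\ref{conj:awz} for simply connected varieties. Then, over an algebraically closed field of characteristic zero, every smooth projective image of a complete toric variety is toric.
\end{thmi}

\subsection{Methods}

A lifting of Frobenius induces a $p$-linear operator $\xi$ on one-forms \cite{DI}. As in \cite{AWZ}, we study the forms fixed by $\xi$. The new observation is that on $G/P$ one can write such forms down. We may choose $\xi$ invariant under a maximal torus, and then it fixes $\dlog f$ whenever $\dv f$ is the difference of two Weyl translates of a Schubert divisor. Fixed forms which are independent over $\FF_p$ are independent over the function field, so there cannot be many translates. For example, the six Pl\"ucker coordinates on $\mathrm{Gr}(2,4)$ would give five independent one-forms on a fourfold. In general, the translates define a finite map to a product of projective spaces, and a look at $\det\xi$ shows that this map is \'etale.

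For Theorem~\ref{thmi:pairs}, we find a minimal stratum $Z$ of $D$ which carries the fundamental group of $X$, and show that the automorphisms of $(X,D)$ fixing $Z$ provide the torus. For Theorem~\ref{thmi:images}, the trace map replaces obstruction classes, and the rank of $\Aut^0(X)$ replaces Jaczewski's characterization of toric varieties.

No result of \cite{AWZ} is used in the proofs. We do not recover the auxiliary results of that paper on nef tangent bundles and on rigidity of toric pairs, nor the low-dimensional cases proved in its sequel \cite{AWZII}.

\subsection{Outline of the paper}

Section~\ref{s:prelim} recalls standard facts about the Cartier operator. Sections~\ref{s:homog}, \ref{s:pairs}, and~\ref{s:images} contain the proofs of Theorems~\ref{thmi:homog}, \ref{thmi:pairs}, and~\ref{thmi:images}, and are independent of one another.

\subsection{Notation and conventions}

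Varieties and \'etale covers are connected, and $\pi_1$ denotes the \'etale fundamental group. An \emph{nc pair} $(X,D)$ is a smooth variety with a normal crossing divisor. It is \emph{$F$-liftable} if it lifts to a relative nc pair $(\wt X,\wt D)$ over $W_2(k)$ with a lifting $\wt F$ of the absolute Frobenius $F$ such that $\wt F^*\wt D=p\wt D$. We write $X(\Sigma)$ for the toric variety of a fan $\Sigma$. A \emph{toric fibration} is a morphism $Y\to S$ with an action of an $S$-torus which, \'etale-locally on $S$, is equivariantly isomorphic to $X(\Sigma)\times S$. Its \emph{toric boundary} is the complement of the fiberwise open orbit.

\section{Preliminaries}\label{s:prelim}

\subsection{The Cartier operator}

Let $(X,D)$ be an nc pair of dimension $n$ over $k$. The Cartier operator $C$ (see \cite[\S7]{Katz}) is defined on closed forms. It commutes with pull-backs, wedge products, and residues, and satisfies $C(f^p\alpha)=fC(\alpha)$ and $C(\dlog f)=\dlog f$. There is an exact sequence
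\begin{equation}\label{eq:cartier}
0\ra B^1_X\ra Z^1_X(\log D)\xrightarrow{\ C\ }\Omega^1_X(\log D)\ra0,
\end{equation}
where $B^1_X\isom F_*\cO_X/\cO_X$ and $Z^1_X(\log D)$ are the subsheaves of exact and closed forms in $F_*\Omega^1_X(\log D)$.

A \emph{Cartier splitting} of $(X,D)$ is a splitting of \eqref{eq:cartier}. Explicitly, it is an additive map $\xi$ from logarithmic one-forms to closed ones such that $\xi(f\alpha)=f^p\xi(\alpha)$ and $C\circ\xi=\mathrm{id}$. It extends to rational forms, and it has a determinant $\det\xi\colon\omega_X(D)^{\otimes p}\to\omega_X(D)$.

The following criterion is due to Nori and Srinivas \cite[Appendix]{MS} for $D=0$, and appears in \cite{AWZ} in general. The proof below inverts the map to Witt vectors used in \cite[Theorem~2.7]{AWZII}. Theorem~\ref{thmi:homog} requires only the `only if' part.

\begin{lemma}\label{lem:criterion}
An nc pair is $F$-liftable if and only if it has a Cartier splitting.
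\end{lemma}

\begin{proof}
A lifting $\wt F$ gives the splitting $\xi=\frac1p\wt F^*$, see \cite[proof of 2.1, and \S4.2]{DI}. Conversely, given $\xi$, set
\[
\cO_{\wt X}=\{(a,b)\in W_2(\cO_X)\ :\ \xi(da)=a^{p-1}da+db\}.
\]
Both sides of the equation are derivations $W_2(\cO_X)\to F_*\Omega^1_X(\log D)$, so this is a $W_2(k)$-subalgebra. It surjects onto $\cO_X$ because $\xi(da)-a^{p-1}da$ is killed by $C$, and the kernel is $\{(0,c^p)\}=p\cO_{\wt X}\isom\cO_X$. Thus $\wt X$ is a flat lifting of $X$, and $(a,b)\mapsto(a^p,b^p)$ defines a lifting $\wt F$ of Frobenius.

If $x$ is a unit or an \'etale-local equation of a union of branches of $D$, write $\xi(\dlog x)=\dlog x+dg$ and put $\tilde x=(x,0)\cdot(1,g)=(x,x^pg)\in\cO_{\wt X}$. Up to units, $\tilde x$ is independent of $g$ and multiplicative in $x$. These elements therefore define a relative nc divisor $\wt D$ lifting $D$. Finally, $\wt F^*\tilde x=\tilde x^p\cdot(1,g^p)$, so $\wt F^*\wt D=p\wt D$.
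\end{proof}

\subsection{Frobenius splittings}\label{ss:fsplit}

Recall that $X$ is \emph{$F$-split} if $\cO_X\to F_*\cO_X$ splits. This property passes to \'etale covers. If $X$ is projective and $F$-split, then Frobenius is injective, hence bijective, on each $H^i(X,\cO_X)$. By the description of $B^1_X$ above and the Artin--Schreier sequence, it follows that
\begin{equation}\label{eq:fsplit}
H^i(X,B^1_X)=0\ \text{ for all }i,\qquad H^1(X,\cO_X)=H^1(X,\FF_p)\otimes k.
\end{equation}

If $\xi$ is a Cartier splitting of $(X,D)$, then $\wedge^n\xi$ is a right inverse of $C\colon F_*(\omega_X(D))\to\omega_X(D)$. In particular $\det\xi\ne0$. For $D=0$, this map $C$ is dual to $\cO_X\to F_*\cO_X$. Hence $F$-liftable varieties are $F$-split.

\section{Homogeneous spaces}\label{s:homog}

\subsection{Translates of Schubert divisors}\label{ss:schubert}

Let $G$ be a connected semisimple group over $k$, let $P\subseteq G$ be a parabolic subgroup scheme, not necessarily reduced, and let $X=G/P$. Fix a maximal torus $T\subseteq P$, with Weyl group $W$.

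The big cell of $G/P_{\rm red}$ is a $T$-stable open affine space. A one-parameter subgroup of $T$ contracts it to a point, and its $W$-translates cover $G/P_{\rm red}$. Let $U$ be its image under the finite bijective map $G/P_{\rm red}\to X$. Then $U$ is open and $T$-stable, it is affine by Chevalley's theorem, and
\[
\cO(U)^T=k,\qquad X=\bigcup_{w\in W}wU.
\]

Let $\cD$ be the set of all irreducible components of the closed sets $X\setminus wU$ for $w\in W$. These are $T$-stable, and they are divisors since $wU$ is affine. Write
\[
\{D_{i0},\dots,D_{in_i}\}\qquad(i=1,\dots,r)
\]
for the orbits of $W$ on $\cD$. The members of an orbit are linearly equivalent, because the connected linear group $G$ acts trivially on $\Pic X$. They have no common point, because every $wU$ is disjoint from one of them. In particular $n_i\ge1$. We obtain a morphism
\begin{equation}\label{eq:phi}
\phi\colon X\ra\PP^{n_1}\times\dots\times\PP^{n_r}
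\end{equation}
under which the coordinate hyperplanes pull back to the divisors $D_{ij}$.

The morphism $\phi$ is finite. Indeed, $X\setminus wU$ is a union of members of $\cD$, and hence a union of fibers. So every fiber is contained in one of the affine sets $wU$.

\subsection{\texorpdfstring{$\xi$-invariant forms}{xi-invariant forms}}

We keep the notation of \S\ref{ss:schubert}. The next lemma is the heart of the proof. Its first step is the usual averaging argument, which is applied to Frobenius splittings in \cite[\S2.3]{AWZII}.

\begin{lemma}\label{lem:fixed}
If $X=G/P$ is $F$-liftable, then it has a Cartier splitting $\xi$ such that $\xi(\dlog f)=\dlog f$ for every rational function $f$ with $\dv f=D-D'$, where $D,D'\in\cD$.
\end{lemma}

\begin{proof}
Regard \eqref{eq:cartier}, with empty boundary, as a sequence of $T$-equivariant coherent sheaves on the Frobenius twist $X'$ of $X$. The map
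\[
C\circ-\ \colon\Hom(\Omega^1_{X'},Z^1_X)\ra\Hom(\Omega^1_{X'},\Omega^1_{X'})
\]
is a map of $T$-modules, and the identity has weight zero. So the weight zero component of any Cartier splitting is a $T$-invariant Cartier splitting $\xi$.

For $f\in k(X)^\times$ put
\[
\delta(f)=\xi(\dlog f)-\dlog f.
\]
Then $\delta(fg)=\delta(f)+\delta(g)$. The form $\delta(f)$ is closed and killed by $C$, so it is a section of $B^1_X$ wherever $f$ is a unit. We claim that it is also a section of $B^1_X$ wherever $f$ is a local equation of some $D\in\cD$.

Let $f_a$ be local equations of $D$ on an open cover $\{V_a\}$ of $X$. The differences $\delta(f_a)-\delta(f_b)$ form a cocycle with values in $B^1_X$. Since $X$ is $F$-split, we have $H^0(X,B^1_X)=H^1(X,B^1_X)=0$ by \eqref{eq:fsplit}. Hence there is a unique rational form $\eta$ such that
\[
\eta-\delta(f_a)\in B^1_X(V_a)\quad\text{for all }a.
\]
It does not depend on the choice of the local equations. As $D$ and $\xi$ are $T$-invariant, so is $\eta$. Choose $w$ such that $wU$ is disjoint from $D$. Then $\eta$ is a section of $B^1_X$ over the affine set $wU$, so $\eta=dg$ for some $g\in\cO(wU)$. Taking weight zero components, we may assume that $g\in\cO(wU)^T=k$. Thus $\eta=0$, which proves the claim.

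If now $\dv f=D-D'$, then $f$ is locally the ratio of equations of $D$ and $D'$. By the claim, $\delta(f)\in H^0(X,B^1_X)=0$.
\end{proof}

\begin{prop}\label{prop:iso}
If $X=G/P$ is $F$-liftable, then the morphism \eqref{eq:phi} is an isomorphism.
\end{prop}

\begin{proof}
Let $t_{ij}$, for $1\le j\le n_i$, be the pull-backs of the standard affine coordinates, so that $\dv t_{ij}=D_{ij}-D_{i0}$. The splitting $\xi$ of Lemma~\ref{lem:fixed} fixes the forms $\dlog t_{ij}$. These forms are linearly independent over $\FF_p$, since $\dlog t_{ij}$ is the only one with a pole along $D_{ij}$.

By a classical argument, they are then independent over $k(X)$. Otherwise one of them could be written as $\alpha=\sum c_l\alpha_l$, where $c_l\in k(X)$ and the $\alpha_l$ are among the others and independent over $k(X)$. Applying $\xi$ gives $c_l^p=c_l$, so $c_l\in\FF_p$, a contradiction.

Consequently $\sum n_i\le\dim X$. As $\phi$ is finite, equality holds and $\phi$ is surjective. Moreover, the top form $\theta=\bigwedge\dlog t_{ij}$ is non-zero, so $\phi$ is separable. Let $R\ge0$ be its ramification divisor and put $\Delta=\sum_{D\in\cD}D$. The form $\theta$ is the pull-back of a form with no zeros and with simple poles along the coordinate hyperplanes, so $\dv\theta=R-\Delta$. Since $\det\xi$ sends $\theta^{\otimes p}$ to $\theta$, we obtain
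\begin{equation}\label{eq:det}
\dv(\det\xi)=(p-1)(\Delta-R).
\end{equation}

The left hand side is effective, and it contains every $D\in\cD$. Indeed, if $\det\xi$ were a unit at the generic point of $D$, then $\xi$ would take a local basis of $\Omega^1_X$ to a local basis, and would therefore multiply pole orders along $D$ by $p$. But one of the fixed forms $\dlog t_{ij}$ has a simple pole along $D$.

As $\Delta$ is reduced, \eqref{eq:det} now forces $R=0$. Thus $\phi$ is a finite \'etale cover of a product of projective spaces, and hence an isomorphism.
\end{proof}

\subsection{The general case}

\begin{thm}\label{thm:homog}
Let $X$ be a smooth projective variety over $k$ on which $\Aut(X)$ acts transitively. The following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is $F$-liftable;
\item $X$ is a product of projective spaces and an ordinary abelian variety;
\item $\Alb X$ is ordinary and the fibers of $X\to\Alb X$ are toric.
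\end{enumerate}
\end{thm}

\begin{proof}
The algebraic group $\Aut^0(X)$ acts transitively as well.\footnote{This is clear if $k$ is uncountable. In general it suffices to find a dense orbit. If there is none, then by Rosenlicht's theorem there is a non-constant invariant rational function $f$. Define $X$, $f$, a point $x$, and generators of $\NS(X)$ over a finitely generated field $k_0$. The component group of $\Aut(X)$ acts on $\NS(X)$ with finite kernel, say of order $m$, and $k_0$-conjugate automorphisms act in the same way. So each value $f(gx)$ has at most $m$ conjugates over $k_0$. This is absurd, as $f$ omits only finitely many values.}
By the Borel--Remmert theorem, valid in any characteristic \cite{SdS}, every such variety is a product $A\times Y$, with $A$ an abelian variety and $Y=G/P$ as in \S\ref{ss:schubert}. The Albanese map is the first projection.

A Cartier splitting $\xi$ of $X$ induces one on each factor, namely $\alpha\mapsto\iota^*\xi(q^*\alpha)$, where $q$ is the projection onto the factor and $\iota$ is a section of $q$. So (i) implies that $A$ is $F$-split, hence ordinary, and that $Y$ is a product of projective spaces by Proposition~\ref{prop:iso}. This is (ii), which clearly implies (iii). Finally, (iii) implies (i): take the product of the Serre--Tate lifting of Frobenius on $A$ and the toric $p$-th power map on $Y$.
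\end{proof}

\section{\texorpdfstring{$F$-liftable nc pairs with trivial log canonical class}{F-liftable nc pairs with trivial log canonical class}}\label{s:pairs}

\subsection{First reductions}

We start with the two easy implications of Theorem~\ref{thmi:pairs}, for which we essentially follow \cite{MS,AWZ}.

\begin{lemma}\label{lem:basic}
Let $(X,D)$ be a projective nc pair such that $\Omega^1_X(\log D)$ is an extension of trivial bundles, and let $\theta$ be a generator of $\omega_X(D)$. Then $X$ is $F$-split if and only if $C\theta\ne0$. In this case $(X,D)$ has a unique Cartier splitting.
\end{lemma}

\begin{proof}
The form $C\theta$ is a constant multiple of $\theta$. If it is non-zero, then $f\mapsto C(f\theta)/C\theta$ is a Frobenius splitting. If $X$ is $F$-split, then $\Ext^i(\Omega^1_X(\log D),B^1_X)=0$ for all $i$ by \eqref{eq:fsplit}, so \eqref{eq:cartier} has a unique splitting $\xi$. Then $(\wedge^n\xi)(\theta)$ is a constant multiple of $\theta$ which $C$ maps to $\theta$, so $C\theta\neq0$.
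\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:pairs}, (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i)]
Assume (i). By \S\ref{ss:fsplit}, $X$ is $F$-split and $\det\xi$ is a non-zero section of a numerically trivial line bundle. It vanishes nowhere, so $F^*\Omega^1_X(\log D)\isom\Omega^1_X(\log D)$. A vector bundle isomorphic to its Frobenius pull-back is trivialized by a finite \'etale cover \cite[Satz~1.4]{LS}.

Assume (iii), and write $a\colon Y\to A$ for the fibration and $E$ for its boundary. After a finite \'etale base change of $A$, the torus is split. Locally on $A$, the torsor $Y\setminus E$ then has coordinates $t_1,\dots,t_r$, well defined up to units on $A$. The forms $\dlog t_i$ trivialize $\Omega^1_{Y/A}(\log E)$, so $\Omega^1_Y(\log E)$ is an extension of trivial bundles. If $\theta_A$ generates $\omega_A$, then $\theta=a^*\theta_A\wedge\dlog t_1\wedge\dots\wedge\dlog t_r$ generates $\omega_Y(E)$. As $A$ is ordinary, $C\theta_A\neq0$, and hence $C\theta\ne0$. By Lemma~\ref{lem:basic}, $Y$ is $F$-split, and the Galois closure of $Y\to X$ with the preimage of $D$ has a unique Cartier splitting. Being unique, it descends to $(X,D)$, which is thus $F$-liftable by Lemma~\ref{lem:criterion}. Finally, $\omega_X(D)$ is numerically trivial since it becomes trivial on $Y$.
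\end{proof}

For the remaining implication, we may replace $X$ by a finite \'etale cover. It is therefore enough to study the following pairs.

\begin{defin}
A projective nc pair $(X,D)$ is \emph{admissible} if $X$ is $F$-split and $\Omega^1_X(\log D)$ is trivial.
\end{defin}

Finite \'etale covers of admissible pairs are admissible. We shall often use the fact that a map between trivial bundles on a projective variety is given by a constant matrix.

\subsection{The case of empty boundary}

We use three classical results.
\begin{enumerate}[(1)]
\item An $F$-split smooth projective variety with trivial cotangent bundle has a smooth projective lifting over $W(k)$ \cite[Lemma~1.1 and Appendix]{MS}.
\item Over an algebraically closed field of characteristic zero, a smooth projective $n$-fold such that $c_1H^{n-1}=c_1^2H^{n-2}=c_2H^{n-2}=0$ for an ample $H$ is the quotient of an abelian variety by a free action of a finite group. This follows from the Hodge index theorem and Yau's theorem \cite{Yau}, see \cite[IV.4]{Kobayashi}.
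\item For $X$ smooth and projective, $H^0(\Alb X,\Omega^1_{\Alb X})\to H^0(X,\Omega^1_X)$ is injective \cite{Igusa}.
\end{enumerate}
The cover provided by (2) need not extend to an \'etale cover of the lifting. We get around this by attaching a $p$-adic representation to the cotangent bundle, in the manner familiar from the theory of unit-root crystals.

\begin{prop}[{\cite[Theorem~1]{MS}}]\label{prop:ms}
If $(X,0)$ is admissible, then $X$ has a finite \'etale cover by an ordinary abelian variety.
\end{prop}

\begin{proof}
Let $\cX$ be a lifting as in (1), let $K$ be the fraction field of $W(k)$, and put $\cE=\Omega^1_{\cX/W(k)}$, $n=\dim X$, and $\pi=\pi_1(X)=\pi_1(\cX)$.

For each $e\geq1$, the sheaf $\cE/p^e$ is free over $\cO/p^e$ on some finite \'etale Galois cover $\cY\to\cX$. This follows by induction. The obstructions to lifting a basis from $\cE/p^e$ to $\cE/p^{e+1}$ lie in copies of $H^1(\cY_k,\cO)$, and by \eqref{eq:fsplit} they die on a further cover. The module $V_e=H^0(\cY,\cE/p^e)$ is free of rank $n$ over $W_e(k)$ and does not change when $\cY$ is enlarged. So $V=\varprojlim V_e$ is a continuous representation of $\pi$ of rank $n$ over $W(k)$. Galois descent and the theorem on formal functions give
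\begin{equation}\label{eq:sym}
H^0(\cX,\Sym^m\cE)=(\Sym^mV)^\pi\qquad(m\ge0).
\end{equation}

By (2), we have $\cX_{\overline K}=B/\Gamma$, where $B$ is an abelian variety and the finite group $\Gamma$ acts freely. Therefore
\[
(\Sym^\bullet V)^\pi\otimes\overline K\isom\big(\Sym^\bullet H^0(B,\Omega^1_B)\big)^\Gamma,
\]
and this ring has transcendence degree $n$. So every $v\in V$ is algebraic over $(\Sym^\bullet V)^\pi$, and hence has a finite orbit. Thus $\pi$ acts on $V$ through a finite quotient.

After passing to a finite \'etale cover of $\cX$, the action is trivial, and then $\cE$ is trivial by \eqref{eq:sym}. In characteristic zero, this means that $\cX_{\overline K}$ is an abelian variety. Comparing $\ell$-adic Betti numbers, we get $\dim\Alb X=b_1(X)/2=n$. By (3), the differential of $X\to\Alb X$ is an isomorphism of trivial bundles. So $X$ is an \'etale cover of an abelian variety, and hence is one itself. It is ordinary by \eqref{eq:fsplit}.
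\end{proof}

\subsection{Minimal strata and the torus action}

The argument for part (b) below is the standard way of controlling fundamental groups by rational curves.

\begin{lemma}\label{lem:component}
Let $(X,D)$ be admissible with $D\ne0$.
\begin{enumerate}[(a)]
\item Every component $D_1$ of $D$ is smooth, and $(D_1,(D-D_1)|_{D_1})$ is admissible.
\item For some component $D_1$, the map $\pi_1(D_1)\to\pi_1(X)$ has open image.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that two branches of $D$ meet at a point. Since $\Omega^1_X(\log D)$ is globally generated, some global form has residues $0$ and $1$ along them at that point. Residues of global forms are constant on the normalization of each component, so the branches belong to different components. Hence the components are smooth.

The logarithmic cotangent bundle of $D_1$ is the kernel of the residue map $\Omega^1_X(\log D)|_{D_1}\to\cO_{D_1}$, so it is trivial. If $\theta$ generates $\omega_X(D)$, then $C\theta=c\theta$ with $c\in k^\times$ by Lemma~\ref{lem:basic}. The residue of $\theta$ along $D_1$ satisfies the same equation, so $D_1$ is $F$-split by the same lemma.

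(b) For $H$ ample, $K_X\cdot H^{n-1}=-D\cdot H^{n-1}<0$. By the theorem of Miyaoka and Mori (\cite{MM}, see \cite[II.5.8 and IV.1]{Kollar}), this implies that $X$ is uniruled. Thus there is a variety $S$ and a dominant morphism $u\colon\PP^1\times S\to X$ contracting none of the curves $\PP^1\times\{s\}$.

The image of each of these curves meets $D$. Otherwise $\Omega^1_X$ would be trivial along it, and the differential of its normalization would be a non-zero map $\cO_{\PP^1}^{\oplus n}\to\Omega^1_{\PP^1}$. So some irreducible component $S'$ of $u^{-1}(D)$ dominates $S$. Choose $D_1$ containing $u(S')$. The induced map $\PP^1\times S'\to X$ is dominant and $X$ is normal, so the image of $\pi_1(\PP^1\times S')$ in $\pi_1(X)$ is open. The tautological section $S'\to\PP^1\times S'$ induces an isomorphism on $\pi_1$, and its image in $X$ lies in $D_1$.
\end{proof}

By a \emph{minimal stratum} we mean a connected component $Z$ of an intersection $D_1\cap\dots\cap D_r$ of $r\ge0$ distinct components of $D$, such that $Z$ meets no other component. By Lemma~\ref{lem:component} and induction, $(Z,0)$ is admissible for every minimal stratum, and $\pi_1(Z)\to\pi_1(X)$ has open image for at least one of them.

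\begin{lemma}\label{lem:torus}
Let $(X,D)$ be admissible, and let $Z\subseteq D_1\cap\dots\cap D_r$ be a minimal stratum such that $\pi_1(Z)\to\pi_1(X)$ is surjective.
\begin{enumerate}[(a)]
\item The torus $T=\GG_m^r$ acts on $(X,D)$, fixing $Z$ pointwise and acting on $\cO_X(-D_i)|_Z$ through its $i$-th coordinate.
\item There is an open neighborhood $X^+$ of $Z$ with a $T$-invariant retraction $a\colon X^+\to Z$ which is a Zariski-locally trivial $\mathbf A^r$-bundle.
\item The map $\pi_1(Z)\to\pi_1(X)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the assumption and \eqref{eq:fsplit}, the map $H^1(X,\cO_X)\to H^1(Z,\cO_Z)$ is injective. So $H^0(X,\cI_Z)=H^1(X,\cI_Z)=0$. Since $T_X(-\log D)$ is trivial, we get
\begin{equation}\label{eq:unobstructed}
H^i(X,\cI_Z\otimes T_X(-\log D))=0\qquad(i=0,1).
\end{equation}

Let $H$ be the group scheme of automorphisms of $X$ which preserve each component of $D$ and restrict to the identity on $Z$. Its action on the line bundles $\cO_X(-D_i)|_Z$ defines a homomorphism $\chi\colon H\to\GG_m^r$. We claim that $\chi$ is \'etale.

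Let $R\to R/J$ be a small extension of local Artinian $k$-algebras, let $g\in H(R/J)$ be a deformation of the identity, and let $t\in\GG_m^r(R)$ lift $\chi(g)$. We must show that $g$ has a unique lifting in $H(R)$ which maps to $t$. Near a point of $Z$, take \'etale coordinates with $D_i=\{x_i=0\}$ for $i\le r$. Then
\[
g^*x_i=x_i(t_i+h_i)\quad(i\le r),\qquad g^*x_j=x_j+h_j\quad(j>r),
\]
with $h_1,\dots,h_n\in\cI_Z\otimes R/J$. Local liftings of the required kind correspond to liftings of these elements to $\cI_Z\otimes R$. Away from $Z$, the only condition is that the branches of $D$ be preserved, and local liftings exist in the same way. Altogether, the local liftings form a torsor under $\cI_Z\otimes T_X(-\log D)\otimes J$, and the claim follows from \eqref{eq:unobstructed}.

Hence $T=H^0$ is a smooth connected group isogenous to $\GG_m^r$, so it is a torus. A torus acting faithfully on a variety acts faithfully on the tangent space at any fixed point. At a point of $Z$, the non-trivial weights are, up to sign, the components of $\chi$. Therefore $\chi\colon T\to\GG_m^r$ is an isomorphism.

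(b) For the diagonal one-parameter subgroup of $T$ or its inverse, $Z$ is a component of the fixed locus with all normal weights positive. By Bia{\l}ynicki-Birula's theorem \cite{BB}, the points whose limit lies in $Z$ form an open set $X^+$, and the limit map $a$ is a locally trivial $\mathbf A^r$-bundle. It is $T$-invariant because $T$ is commutative and fixes $Z$.

(c) By (b), $X$ is birational to $Z\times\PP^r$ over $Z$. The fundamental group is a birational invariant of smooth projective varieties \cite[X, 3.4]{SGA1}. So for every finite \'etale cover $Z'\to Z$, the cover $a^*Z'$ of $X^+$ extends to $X$. Its restriction to $Z$ is $Z'$, which proves injectivity.
\end{proof}

\subsection{The toric fibration}

\begin{proof}[Proof of Theorem~\ref{thmi:pairs}, (ii)$\Rightarrow$(iii)]
We may assume that $(X,D)$ is admissible. Choose a minimal stratum $Z$ such that $\pi_1(Z)$ has open image in $\pi_1(X)$. Passing to the corresponding cover, we may assume that $\pi_1(Z)\to\pi_1(X)$ is surjective, hence bijective by Lemma~\ref{lem:torus}(c). By Proposition~\ref{prop:ms}, after a further cover $Z$ is an ordinary abelian variety, and the map on $\pi_1$ is still bijective.

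Let $T$ and $a$ be as in Lemma~\ref{lem:torus}. As $Z$ is an abelian variety, $a$ extends to a $T$-invariant morphism $a\colon X\to Z$. It is the Albanese morphism, because maps from $\mathbf A^r$ to abelian varieties are constant. Consider the maps of trivial bundles
\[
a^*\Omega^1_Z\ra\Omega^1_X(\log D),\qquad\Lie(T)\otimes\cO_X\ra T_X(-\log D).
\]
The first is injective at the generic point. The second is injective at the points of $Z$, where its image is spanned by the $x_i\partial/\partial x_i$ for $i\le r$. Hence both are injective at every point.

The first map shows that $a$ and its restrictions to the components of $D$ are smooth. The fibers $X_z$ are connected, since the general one is. The second map shows that all $T$-orbits in $U=X\setminus D$ have dimension $r$, so each fiber $U_z$ is a single orbit. The stabilizer scheme of this orbit acts trivially on $X_z$, hence on the tangent space $T_zX_z\isom N_{Z/X,z}$, and so it is trivial. Thus $U\to Z$ is a $T$-torsor, necessarily Zariski-locally trivial.

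The generic fiber of $a$ is now a smooth projective equivariant compactification of a split torus, so it is given by a fan $\Sigma$. Consider the toric fibration
\[
a'\colon X'=U\times^TX(\Sigma)\ra Z.
\]
The identity of $U$ extends to an isomorphism between the generic fibers of $a$ and $a'$. All boundary components of $X$ and $X'$ dominate $Z$, so $X$ and $X'$ are isomorphic in codimension one.

Let $L$ be an ample line bundle on $X$, and let $L'$ be the corresponding line bundle on the smooth variety $X'$. It is ample on the generic fiber. Over small open sets $S\subseteq Z$ we have $X'_S\isom X(\Sigma)\times S$ and $\Pic X'_S=\Pic X(\Sigma)\times\Pic S$, so $L'$ is relatively ample. Therefore
\[
X\isom\Proj_Z\bigoplus_{m\ge0}a_*L^{m}\isom\Proj_Z\bigoplus_{m\ge0}a'_*(L')^{m}\isom X'.
\]
This isomorphism is the identity on $U$, so it identifies $D$ with the toric boundary.
\end{proof}

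\section{Images of toric varieties}\label{s:images}

As in \cite{AWZ}, we reduce modulo $p$, descend $F$-liftability, and return to characteristic zero. The last two steps both admit short direct arguments.

\subsection{Descent}

For related uses of traces and of Cartier splittings, compare \cite{KTo,KTa}.

\begin{lemma}\label{lem:descent}
Let $\phi\colon Z\to X$ be a finite surjective morphism over $k$ from a toric variety to a smooth variety. If $m=\deg\phi$ is prime to $p$, then $X$ is $F$-liftable.
\end{lemma}

\begin{proof}
Cartier splittings on $X$ extend across closed subsets of codimension at least two, because one-forms do. So we may work over the open set of $X$ above which $Z$ is smooth. The smooth locus of $Z$ has the Cartier splitting $\xi_Z$ which fixes $\dlog t$ for all characters $t$.

The map $\phi$ is separable, and the trace $\Tr$ on rational forms commutes with $d$ and $C$, being a sum over conjugates. It preserves regular top forms by duality. It then preserves regular one-forms too, since $\Tr(\alpha)\wedge\beta=\Tr(\alpha\wedge\phi^*\beta)$. Hence $m^{-1}\Tr\circ\,\xi_Z\circ\phi^*$ is a Cartier splitting, and Lemma~\ref{lem:criterion} applies.
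\end{proof}

\subsection{Generalization}

Let $K$ be an algebraically closed field of characteristic zero, and let $X$ be a smooth projective variety over $K$. Fix a smooth projective model of $X$ over a finitely generated subring $R\subseteq K$, and write $X_s$ for its geometric fibers. See \cite{JM} for a related result on families of Fano varieties.

\begin{lemma}\label{lem:generic}
Suppose that $H^1(X,\cO_X)=0$. For a sufficiently large finitely generated $R$, if some $X_s$ is toric, then so is $X$.
\end{lemma}

\begin{proof}
The group $G=\Aut^0(X)$ is smooth of dimension $h^0(X,T_X)$. It is linear since $\Pic^0X=0$, so it is an extension of a split reductive group by an iterated extension of copies of $\GG_a$. Spread out this description together with the closed immersion $G\to\Aut(X)$. Then each $G_s$ is a smooth connected subgroup of $\Aut(X_s)$, of the same dimension and rank as $G$. Enlarging $R$, we may also assume that $h^0(X_s,T_{X_s})=\dim G$ for all $s$, which forces $G_s=\Aut^0(X_s)$.

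If $X_s$ is toric, it follows that $G$ contains a torus of dimension $\dim X$. A faithful torus action is generically free, so this torus has a dense orbit in $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:images}]
Let $\phi\colon Z\to X$ be a surjection from a complete toric variety. The torus action descends to the Stein factorization of $\phi$, which is therefore toric. So we may assume that $\phi$ is finite. Since $X$ is unirational, it is simply connected \cite{Serre} and $H^1(X,\cO_X)=0$.

Take $R$ as in Lemma~\ref{lem:generic}, so large that $\deg\phi$ is invertible in $R$ and that $\phi$ spreads out to finite surjections $Z_s\to X_s$ of the same degree, with $Z_s$ toric. Let $s$ lie over a closed point of $\Spec R$. Then $X_s$ is $F$-liftable by Lemma~\ref{lem:descent}. It is simply connected because specialization is surjective on fundamental groups \cite[X, 2.3]{SGA1}. By hypothesis $X_s$ is toric, and hence so is $X$ by Lemma~\ref{lem:generic}.
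\end{proof}

\begin{thebibliography}{BTLM97}

\bibitem[AWZ21]{AWZ} P.~Achinger, J.~Witaszek, and M.~Zdanowicz, \emph{Global Frobenius liftability I}, J. Eur. Math. Soc. \textbf{23} (2021), 2601--2648.

\bibitem[AWZ23]{AWZII} P.~Achinger, J.~Witaszek, and M.~Zdanowicz, \emph{Global Frobenius liftability II: surfaces and Fano threefolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023), 329--366.

\bibitem[BB73]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BTLM97]{BTLM} A.~Buch, J.~F. Thomsen, N.~Lauritzen, and V.~Mehta, \emph{The Frobenius morphism on a toric variety}, Tohoku Math. J. \textbf{49} (1997), 355--366.

\bibitem[DI87]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987), 247--270.

\bibitem[EY23]{EY} S.~Ejiri and S.~Yoshikawa, \emph{Varieties in positive characteristic with numerically flat log cotangent bundle}, arXiv:2303.09894.

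\bibitem[Igu55]{Igusa} J.~Igusa, \emph{A fundamental inequality in the theory of Picard varieties}, Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 317--320.

\bibitem[JM24]{JM} L.~Ji and J.~Moraga, \emph{Toricity in families of Fano varieties}, arXiv:2409.03564.

\bibitem[KW20]{KW} A.~Kanemitsu and K.~Watanabe, \emph{Projective varieties with nef tangent bundle in positive characteristic}, arXiv:2012.09419.

\bibitem[Kat70]{Katz} N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[KTa26]{KTa} T.~Kawakami and T.~Takamatsu, \emph{On Frobenius liftability of surface singularities}, Doc. Math. \textbf{31} (2026), 905--934.

\bibitem[KTo23]{KTo} T.~Kawakami and B.~Totaro, \emph{Endomorphisms of varieties and Bott vanishing}, arXiv:2302.11921.

\bibitem[Kob87]{Kobayashi} S.~Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

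\bibitem[Kol96]{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LS77]{LS} H.~Lange and U.~Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. \textbf{156} (1977), 73--83.

\bibitem[MS87]{MS} V.~B. Mehta and V.~Srinivas, \emph{Varieties in positive characteristic with trivial tangent bundle}, with an appendix by M.~V. Nori and V.~Srinivas, Compositio Math. \textbf{64} (1987), 191--212.

\bibitem[MM86]{MM} Y.~Miyaoka and S.~Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. \textbf{124} (1986), 65--69.

\bibitem[OW02]{OW} G.~Occhetta and J.~A. Wi\'sniewski, \emph{On Euler--Jaczewski sequence and Remmert--Van de Ven problem for toric varieties}, Math. Z. \textbf{241} (2002), 35--44.

\bibitem[PS89]{PS} K.~H. Paranjape and V.~Srinivas, \emph{Self maps of homogeneous spaces}, Invent. Math. \textbf{98} (1989), 425--444.

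\bibitem[SdS03]{SdS} C.~Sancho de Salas, \emph{Complete homogeneous varieties: structure and classification}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3651--3667.

\bibitem[Ser59]{Serre} J.-P. Serre, \emph{On the fundamental group of a unirational variety}, J. London Math. Soc. \textbf{34} (1959), 481--484.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Yau78]{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
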